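# Universality of the critical Casimir scaling functions of two-dimensional Ising cylinders with arbitrary ferromagnetic walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical Casimir scaling functions of the $L\times M$ Ising cylinder are the same for all doubly periodic planar ferromagnets and all rational directions of the walls. For periodic planar walls with two surface fields, the residual free energy equals an explicit function of the scaled temperature, both scaled fields and the aspect ratio, up to an error $O(1/M)$. The error is uniform from zero to infinite fields, and the force converges at the same rate. We then treat ferromagnetic walls that may be rough, disordered and non-planar, so that the system has no exact solution. These give the scaling functions of open or fixed boundaries, again with error $O(1/M)$. The thin-film functions and the predictions of conformal field theory follow as special cases.

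## 1. Introduction

The two-dimensional Ising model is the standard test of finite-size scaling. Fisher and de Gennes [1] predicted that critical fluctuations produce a force between confining walls. This critical Casimir force should depend on the medium and the walls only through their universality classes.

On the square lattice the force is known in detail. Strips were solved by Evans and Stecki [2], and with two variable surface fields by Abraham and Maciołek [3]. Hobrecht and Hucht [4] calculated the scaling functions of the torus and the open cylinder at arbitrary aspect ratio. They later included anisotropic couplings and homogeneous or staggered boundary fields [5]. The rectangle was treated in [6], and one quenched disordered boundary in [7]. In the continuum, Cardy [8] gave the critical partition functions. The massive theory with boundary fields was solved by Ghoshal and Zamolodchikov [9], LeClair et al. [10] and Chatterjee [11].

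Much less is known about the universality of these functions. Kastening [12] solved the anisotropic triangular strip with open boundaries. He conjectured that its scaling function holds throughout the universality class, and expected the same for fixed boundaries. Rigorous universality results include dimer partition functions on tori [13], critical spin correlations on periodic graphs [14], and critical energy correlations of weakly perturbed square-lattice cylinders [15]. To our knowledge, no earlier result covers the near-critical Casimir force for a general lattice or a general wall.

Here we prove this universality for all periodic planar ferromagnets. The limiting function is that of the field theory [9–11], and we do not claim it as new. What is new is that all these lattices and walls converge to it, with a uniform error bound.

We first define the scaling regime and state the results. Then we reduce the partition function to two eigenvalues of a transfer matrix, and show that positivity fixes their amplitudes for every periodic wall. Next we take the scaling limit and compare it with the known cases. Finally we remove periodicity and planarity from the walls.

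## 2. The finite-size scaling regime

Let $G$ be a connected, locally finite, doubly periodic planar graph with bounded faces. It carries periodic couplings $K_e=J_e/T>0$, and $t=T/T_{\rm c}-1$. Any two independent lattice translations may serve as the parallel and the perpendicular period. We wrap $G$ around a cylinder whose circumference is $M$ parallel periods.

For $M=1$, choose a simple dual cycle that winds once around the cylinder. After enlarging the perpendicular period, its translates are disjoint and cut $G$ into identical connected layers. The system consists of $L$ layers and two walls.

A *periodic wall* is any planar continuation of finite thickness beyond the first or last cut, including the bonds across the cut. It has the parallel period and positive couplings $J_e/T$, and its spins are connected to the layers. It need not resemble $G$, and it may be empty. A reduced field $h_i$ acts on a non-empty periodic set of sites on the outer face of wall $i$. We give the field the weight $1+\sigma\tanh h_i$, so that $h_i=\pm\infty$ is allowed. Put $\tau_i=\tanh^2h_i$, and let $\varsigma=-1$ if $h_1h_2<0$ and $\varsigma=+1$ otherwise.

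The reduced free energy decomposes as

$$F=-\ln Z=LMf_{\rm b}+Mf_{\rm s}+F_{\rm res}.\tag{1}$$

The bulk and surface terms are defined by taking $M\to\infty$ and then $L\to\infty$, with fields of equal sign.

The bulk metric factors come from the Kac–Ward determinant $\mathrm{kw}=\det(1-\mathbf T)$ of one fundamental domain [16,17]. The matrix $\mathbf T$ is indexed by oriented edges. A non-backtracking step $e\to e'$ has as its entry the weight of $e$, times $\exp(\frac{i}{2}\times\text{turning angle})$, times $z^aw^b$ if $e$ advances by $(a,b)$ periods. Give $G$ the weights $\tanh K_e$ and its dual $G^*$ the weights $e^{-2K_e}$, and set

$$P(z,w)=4^{|V|}\prod_e\cosh^2K_e\;\mathrm{kw}(G;z,w)=\prod_ee^{2K_e}\;\mathrm{kw}(G^*;z,w).\tag{2}$$

The second equality is the duality of [17, Corollary 3.3]. Let subscripts denote derivatives of $P(e^{ik},e^{iq})$ at $k=q=t=0$, and define

$$v=\frac{\sqrt{P_{kk}P_{qq}-P_{kq}^2}}{P_{qq}},\qquad \mu=\frac1v\sqrt{\frac{P_{tt}}{P_{qq}}}.\tag{3}$$

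Both are positive, as shown in section 3. The scaling variables are

$$x=\mu Mt,\qquad \rho=vL/M,\qquad y_i=c_iM\tau_i,\tag{4}$$

where $c_i>0$ is a constant of wall $i$, given in section 4.

With $\Gamma=\sqrt{x^2+p^2}$, we introduce the entire function of $p$

$$D=p^2\Big[\cosh\rho\Gamma+x\frac{\sinh\rho\Gamma}{\Gamma}\Big]+p^2(y_1+y_2)\frac{\sinh\rho\Gamma}{\Gamma}+y_1y_2\Big[\cosh\rho\Gamma-x\frac{\sinh\rho\Gamma}{\Gamma}\Big].\tag{5}$$

It factorizes as $D=D_\infty R$, where

$$D_\infty=\frac{n(\Gamma)e^{\rho\Gamma}}{2\Gamma},\qquad R=1-\frac{n(-\Gamma)}{n(\Gamma)}e^{-2\rho\Gamma},\qquad n(\Gamma)=(\Gamma-x)\prod_{i=1,2}(\Gamma+x+y_i).\tag{6}$$

For $y_i=\infty$, divide by $y_i$ and take the limit. We will see that the zeros of $D$ are pairs $p=\pm iE_j$ with $E_j\ge0$. The scaling function is

$$\Theta_\varsigma=-\ln\frac{e^{\Phi_+}+\varsigma e^{\Phi_-}}{2},\qquad \Phi_\pm=\frac1{4\pi}\int_{-\infty}^\infty\ln R\,dp+\sum_j\ln(1\pm e^{-E_j}).\tag{7}$$

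Throughout, $|x|\le x_0$ and $\rho_0\le\rho\le1/\rho_0$, with arbitrary fixed $x_0,\rho_0>0$, and $M\to\infty$.

**Theorem 1.** *For every $G$ and any two periodic walls, uniformly in $h_1,h_2\in[-\infty,\infty]$,*

$$F_{\rm res}=\Theta_\varsigma(x,y_1,y_2,\rho)+O(M^{-1}),\tag{8}$$

$$F_{\rm res}(L)-F_{\rm res}(L+1)=-\frac vM\,\partial_\rho\Theta_\varsigma+O(M^{-2}).\tag{9}$$

*If $h_i$ stays away from zero, $y_i$ may be replaced by $\infty$.*

A *general wall* with parameter $r$ has at most $r$ spins per period. The bonds across the cut end on wall spins within distance $r$. Any even number of wall spins within distance $r$ of each other may be coupled. All these couplings lie in $[0,r]$ and are otherwise arbitrary. Roughness, dilution and enhanced surface bonds within a fixed depth are included by moving the cut inwards.

The wall is *ordinary* if it carries no field. It is *normal* if its fields have one sign and every bond across the cut starts a path through the wall of at most $r$ pair couplings, followed by a field, all of strength at least $1/r$.

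**Theorem 2.** *For every $G$ and any two general walls, put $y_i=0$ for an ordinary wall and $y_i=\infty$ for a normal one. Then*

$$F=LMf_{\rm b}+F_1+F_2+\Theta_\varsigma(x,y_1,y_2,\rho)+O(M^{-1}).\tag{10}$$

*Here $F_i$ depends on wall $i$, $M$ and $T$, but neither on $L$ nor on the other wall. The error is uniform over all walls with the same $r$.*

## 3. From Kac–Ward to transfer matrix representation

**The bulk.** Consider the torus of $1\times L$ periods. Let $Z_{ab}$ be the part of its high-temperature expansion with parallel and perpendicular winding parities $a$ and $b$. Put $X=Z_{00}-Z_{10}$ and $Y=Z_{01}+Z_{11}$. From Cimasoni and Duminil-Copin [17, Theorem 1.1, Proposition 2.1, Lemmas 4.1 and 4.2] we take

$$(X\pm Y)^2=\prod_{w^L=\mp1}P(1,w),\qquad X+Y>0,\qquad \operatorname{sign}(X-Y)=\operatorname{sign}t.\tag{11}$$

They also prove that $P>0$ on $|z|=|w|=1$ except at $z=w=1$, $t=0$, and that $P=0$ is a Harnack curve. The singular points of a Harnack curve are ordinary isolated real double points [18]. Hence the Hessian of $P$ in $(k,q)$ is positive definite, and $v>0$.

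To see that $P_{tt}>0$, take $L=1$. A uniformly chosen even subgraph of the Fortuin–Kasteleyn configuration has the distribution of the high-temperature expansion [19]. Therefore $X-Y=Z\,(2\langle2^{-d}\rangle-1)$, where $d$ is the rank of the mod 2 homology classes realized by the configuration. The $T$-derivative of $\langle2^{-d}\rangle$ is a positive combination of the covariances of $2^{-d}$ with the events that a bond is closed. By the FKG inequality they are non-negative, and they are positive for bonds that can change $d$. Thus $X-Y$ has a simple zero at $t=0$.

**The cylinder.** Let $u_i=|\tanh h_i|$ and

$$Z^\pm=Z(u_1,u_2)\pm Z(u_1,-u_2),\qquad\text{so that}\qquad Z=\tfrac12(Z^++\varsigma Z^-).$$

Griffiths' first inequality gives $Z^-\ge0$. Join the field sites of wall $i$ to an outer line with frozen spin $s_i$. For $s_1=1$, the domain walls are the even subgraphs of the dual strip, and their winding parity fixes $s_2$. The dual weights are $e^{-2K_e}$ and $(1-u_i)/(1+u_i)$.

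Let $Q_L(z)$ be the Kac–Ward determinant of one period of this dual strip, multiplied by $e^{2K_e}$ for each bond and $(1+u_i)^2$ for each field. It is a polynomial in the $u_i$, and $Q_L(z)=Q_L(1/z)$ by reversal of paths. The Kac–Ward formula [16] and a Fourier transform give

$$(Z^\pm)^2=\prod_{z^M=\mp1}Q_L(z).\tag{12}$$

The next lemma uses total positivity, whose role in planar Ising models is known from [20].

**Lemma 1.** *The Kac–Ward determinant of a periodic planar strip with weights in $[0,1]$ has the form*

$$Q(e^{ik})=C\prod_j(2\cosh\nu_j-2\cos k),\qquad C>0,\quad\nu_j\ge0.\tag{13}$$

*No other Laurent polynomial invariant under $z\to1/z$ has the same products over $z^M=-1$ for all $M$.*

*Proof.* Let $Z_M$ be the sum over even subgraphs at circumference $M$. Drawing the graph on a fine grid realizes it as an inhomogeneous square-lattice strip. Unused bonds get weight $0$, and each vertex becomes a tree of bonds of weight $1$.

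First let all grid weights lie in $(0,1)$. Up to a positive constant, the spin transfer matrix of one parallel period is a product of factors $\exp(iK\psi_a\psi_{a+1})$, with $K>0$ and Majorana operators $\psi_1,\dots,\psi_{2n}$ [21]. After a change of phases, conjugation by such a factor acts on $\psi_a,\psi_{a+1}$ by the block

$$\begin{pmatrix}\cosh2K&\sinh2K\\ \sinh2K&\cosh2K\end{pmatrix}.$$

The product $\mathbf R$ of these $2n\times2n$ matrices is invertible and has non-negative minors. Its eigenvalues are therefore positive [22]. The spinor trace formula gives $Z_M^2=\text{const}^M\det(1+\mathbf R^M)$. This is a sum of $4^n$ $M$-th powers of positive numbers, all at most $Z_1^2$. In the limit of weights $0$ and $1$, it remains a sum of $M$-th powers of non-negative numbers.

Now write $Q(z)=C(-z)^{-d}\prod_{j=1}^{2d}(z-z_j)$. Then

$$Z_M^2=\prod_{z^M=-1}Q(z)=\sum_{I\subset\{1,\dots,2d\}}\Big(C\prod_{j\in I}z_j\Big)^M.$$

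Distinct geometric sequences are linearly independent, and all multiplicities here are positive. Hence $C$ and all $z_j$ are positive. The symmetry $z\to1/z$ gives (13).

The same argument applies to any other polynomial with these products. Finally, the exponential sum $C^M\prod_j4\cosh^2(M\nu_j/2)$ determines $C$ and the $\nu_j$. ∎

Since $Z^+$ is even in each $u_i$, the lemma shows that $Q_L$ is a polynomial in $\tau_1$ and $\tau_2$.

**The transfer matrix.** Ordered by layers, the Kac–Ward matrix of the dual strip is block tridiagonal. Its bulk blocks $\mathbf B_-,\mathbf B_0,\mathbf B_+$ have some size $n$. Absorbing the normalization into them, we have $P=\det(\mathbf B_-w^{-1}+\mathbf B_0+\mathbf B_+w)$. Laplace expansion, one block row at a time, gives

$$Q_L=\langle a|\mathcal T^{L-L_*}|b\rangle\tag{14}$$

with a fixed integer $L_*$. The vectors $a$ and $b$ consist of minors and depend only on their own walls. The entries of $\mathcal T$ are zero or signed $n\times n$ minors of $(\mathbf B_-,\mathbf B_0,\mathbf B_+)$.

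For invertible $\mathbf B_\pm$, the matrix $\mathcal T$ is a multiple of the $n$-th exterior power of the companion matrix. Its eigenvalues are $(-1)^n\det\mathbf B_+\prod_{j\in I}w_j$, where $I$ selects $n$ of the $2n$ roots of $w^nP$. Singular blocks follow by continuity, with roots allowed at $0$ and $\infty$.

Put $z=e^{ik}$. For real $k\neq0$, the positivity of $P$ places $n$ roots on each side of the unit circle. There is then a simple dominant eigenvalue, and

$$Q_L=\Lambda^L[A+O(\theta^L)],\qquad \ln\Lambda=\frac1{2\pi}\int_{-\pi}^{\pi}\ln P(e^{ik},e^{iq})\,dq.\tag{15}$$

Here and below $\theta<1$ is a constant. The estimate is locally uniform and extends to nearby complex $k$. The amplitude $A$ is a product of one factor for each wall.

Near $k=q=t=0$, the Weierstrass preparation theorem writes $P$ as a non-vanishing factor times $(q-q_0)^2+\gamma^2$. The symmetry $P(z,w)=P(1/z,1/w)$ makes $q_0$ odd and $\gamma^2$ even in $k$. Since $P(1,1)$ is the square of an analytic function,

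$$\gamma^2=m(t)^2+v^2k^2[1+O(k^2)+O(t)],\qquad m(t)=v\mu t+O(t^2),\tag{16}$$

with $m$ analytic. The roots $e^{iq_0\pm\gamma}$ are close to $1$, while $n-1$ roots remain strictly on each side of the circle. Two eigenvalues $e^{f\pm\gamma}$ are therefore separated from all others, where $f(k,t)$ is analytic and even in $k$. The shear $q_0$ cancels from their ratio.

Let $Q_L^{\rm top}$ be their contribution to (14). It is a contour integral of the generating function of the $Q_L$, so it inherits their symmetries and vanishes wherever they all vanish. It also obeys a two-term recursion. Hence

$$Q_L^{\rm top}=e^{Lf}\Big[\alpha\cosh L\gamma+\beta\frac{\sinh L\gamma}{\gamma}\Big]=e^{Lf}\,\frac{N(\gamma)e^{L\gamma}-N(-\gamma)e^{-L\gamma}}{2\gamma},\tag{17}$$

where $N(\gamma)=\alpha\gamma+\beta$. The coefficients $\alpha,\beta$ are analytic in $(k^2,t)$ and polynomial in the $\tau_i$. In a small complex neighbourhood of the origin, $Q_L-Q_L^{\rm top}=O(\theta^Le^{Lf(0,0)})$.

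## 4. Reflection at a periodic wall

The walls enter (17) only through $N$. We determine its form from the cylinder of circumference one. The symbol $\asymp$ means that the two sides agree up to positive factors bounded independently of $L$ and the $\tau_i$.

**Lemma 2.** *Let $f=f(0,t)$. For fixed small $|t|$ and large $L$,*

$$Q_L(1)\asymp\tau_1\tau_2\,e^{L(f-m)}.$$

*For $t=\tau_1=\tau_2=0$, one has $\lim_{k\to0}Q_L(e^{ik})/k^2\asymp e^{Lf}$.*

*Proof.* At $z=1$ the roots of $P$ come in pairs $w,1/w$. The pair nearest to the unit circle is $e^{\pm m}$, and the leading eigenvalue is $e^{f+|m|}$. Thus (11) gives

$$X\pm Y=e^{Lf/2}\big(e^{Lm/2}\pm e^{-Lm/2}\big)[1+O(\theta^L)],$$

and so $Y\asymp e^{L(f-m)/2}$.

By (12), $Q_L(1)^{1/2}$ is $Z^-$ for $M=1$. Its high-temperature expansion is a positive sum over subgraphs that are odd at $s_1$ and $s_2$ and even elsewhere. Compare it with $Y$ by fixing the subgraph on all bonds that touch layers $2,\dots,L-1$. In both sums an odd number of its bonds crosses every cut, so the same configurations occur.

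It remains to complete the subgraph in the end pieces. These are connected and of fixed size. On the torus the completions therefore have total weight $\asymp1$. On the cylinder every completion uses a field bond at each wall, and some completion uses exactly one at each. Their total weight is $\asymp u_1u_2$. Hence $Z^-\asymp u_1u_2Y$, which is the first claim.

At zero field, $Z^+=2Z$. Let $Q_L^\flat$ be the Kac–Ward determinant of the primal strip, normalized as in (2). Since $\prod_{z^M=-1}(2-z-z^{-1})=4$, Lemma 1 gives

$$Q_L=(2-2\cos k)\,Q_L^\flat.$$

Now $Q_L^\flat(1)^{1/2}$ is the antiperiodic partition function for $M=1$. Its low-temperature expansion is a positive sum over dual subgraphs that are odd exactly at the two outer faces. The comparison above, applied to $G^*$, shows that it is $\asymp Y^*$, the dual analogue of $Y$. By (2) and (11), $X^*=Y^*\asymp e^{Lf/2}$ at $t=0$. ∎

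By (16), $k^2$ is an analytic function of $\gamma^2$ and $t$. We may therefore treat $N$ as an analytic function of $(\gamma,t)$, with $k=0$ corresponding to $\gamma=\pm m$.

For $t>0$, Lemma 2 forbids the term $e^{L(f+m)}$ in (17). So $N(m)=0$, and by analyticity this holds for all small $t$. It follows that $N=(\gamma-m)W$ with $W$ analytic.

On $\gamma=-m$ we have $W=\alpha$ and $Q_L^{\rm top}(1)=\alpha e^{L(f-m)}$. By Lemma 2, $W$ vanishes on this line if $\tau_1\tau_2=0$, and $W\asymp\tau_1\tau_2$ at $\gamma=t=0$.

The amplitude $A=N/2\gamma$ factorizes over the walls. Displaying only the field arguments, we obtain

$$W(\tau_1,\tau_2)=W_1W_2,\qquad W_1=W(\tau_1,1),\qquad W_2=W(1,\tau_2)/W(1,1).$$

The denominator does not vanish at the origin. Separating the zero-field part gives

$$W_i=(\gamma+m)\,b_i(\gamma,t)+\tau_i\,\widehat W_i(\gamma,t,\tau_i),\tag{18}$$

with analytic $b_i$ and $\widehat W_i$. Moreover $\widehat W_i(0,0,\tau_i)>0$ for all $\tau_i\in[0,1]$.

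For $t=\tau_1=\tau_2=0$, equations (17) and (18) give $Q_L^{\rm top}/k^2\to v^2b_1b_2e^{Lf}$ as $k\to0$. The second part of Lemma 2 shows that $b_1b_2\ne0$ at the origin. Also $A\ge0$ for real $k$, by (13) and (15). Taking one field zero and the other infinite, we conclude that $b_i(0,0)>0$.

We can now define

$$c_i=\frac{\widehat W_i(0,0,0)}{v\,b_i(0,0)}>0,\qquad \omega_i=\frac{\widehat W_i(0,0,\tau_i)}{v\,c_i}>0.$$

Since $\omega_i=b_i(0,0)+O(\tau_i)$, equation (18) becomes

$$W_i=\omega_i\big[(\gamma+m)U_i+v\,c_i\tau_iV_i\big],\qquad U_i,V_i=1+O(|\gamma|+|t|).\tag{19}$$

The functions $U_i,V_i$ are analytic, and the bound is uniform in $\tau_i\in[0,1]$. If $\tau_i$ stays away from zero, the first term can be absorbed into $V_i$. This justifies the replacement $y_i=\infty$ in Theorem 1.

A zero of $A$ at another momentum would add a non-universal contribution, so we must exclude it. At $t=0$, the amplitude $A$ is the locally uniform limit of $Q_L/\Lambda^L$ near the arc $0<k<2\pi$. These functions have no zeros there by Lemma 1, and $A\not\equiv0$ by (19). Hurwitz's theorem gives $A>0$ on the whole arc. By compactness, $A$ is bounded below away from $k=0$, uniformly in the $\tau_i$ and in small $t$.

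The thermodynamic terms in (1) are

$$f_{\rm b}=-\frac1{4\pi}\int_{-\pi}^\pi\ln\Lambda\,dk,\qquad f_{\rm s}=-\frac1{4\pi}\int_{-\pi}^\pi\ln A\,dk.\tag{20}$$

For $t\neq0$, this holds because (15) is then uniform in a complex neighbourhood of the whole circle, so the logarithms converge in the mean. For $t=0$ it follows from (26) below with $M=vL$.

In particular, $f_{\rm s}$ is a sum of one term for each wall. At $T_{\rm c}$, equation (19) gives

$$f_{{\rm s},i}(h)-f_{{\rm s},i}(0)=-\frac{c_i}{2\pi}h^2\ln h^{-2}+O(h^2).$$

Thus $c_i$ is a property of wall $i$ alone.

## 5. Scaling functions on the cylinder with periodic walls

We now prove Theorem 1, first for $\tau_1\tau_2>0$. All constants will be uniform in the fields. We let $\rho$, and with it $L$, vary in a small complex neighbourhood of its range. Both $Q_L^{\rm top}$ and $A\Lambda^L$ are defined for such $L$.

**Local estimates.** Put $k=p/M$ and $\epsilon=(1+|p|)/M$. Fix $p_0\gg1+x_0$, then a small $\delta$, and define the sector

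$$S=\{p:\ p_0/2\le|p|\le2\delta M,\ |\operatorname{Im}p|\le|\operatorname{Re}p|/2\}.$$

By (16), the quantities $\hat\Gamma=M\gamma/v$ and $\hat x=Mm/v$ satisfy

$$\hat x=x[1+O(M^{-1})],\qquad \hat\Gamma^2-\hat x^2=p^2[1+O(\epsilon)].$$

Equation (19) reads

$$N=\omega_1\omega_2(v/M)^3(\hat\Gamma-\hat x)\prod_i\big[(\hat\Gamma+\hat x)U_i+y_iV_i\big].\tag{21}$$

For real $p$, the factor $\hat\Gamma+|\hat x|$ has relative error $O(\epsilon)$. So does $\hat\Gamma-|\hat x|$, because their product does. Each bracket in (21) is a sum of non-negative terms, so there is no cancellation. On $S$ the same conclusion follows from $\operatorname{Re}(\Gamma\pm x)\ge c|p|$.

Let $\mathcal N=\omega_1\omega_2(v/M)^2e^{Lf(0,t)}$. Since $f(k,t)-f(0,t)=O(k^2)$, we obtain

$$A\Lambda^L=\mathcal ND_\infty\,e^{O(M\epsilon^2)}\qquad\text{on $S$ and for real }0<|p|\le2\delta M.\tag{22}$$

On $S$, the ratio $N(-\gamma)/N(\gamma)$ differs by $O(\epsilon)$ from the bounded ratio $n(-\Gamma)/n(\Gamma)$. Both $e^{-2\rho\hat\Gamma}$ and $e^{-2\rho\Gamma}$ are $O(e^{-c|p|})$. Hence, with a smaller $c$,

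$$\ln\frac{Q_L^{\rm top}}{A\Lambda^L}=\ln R+O(e^{-c|p|}/M)\qquad\text{on }S.\tag{23}$$

For bounded complex $p$, expand (21) into its four terms. All but the term $y_1y_2$ contain the even factor $\hat\Gamma^2-\hat x^2$. The map $\psi\mapsto[\psi(\hat\Gamma)-\psi(-\hat\Gamma)]/2\hat\Gamma$ is bounded on analytic functions, by Cauchy's estimate on a larger disc. Applying it term by term in (17) gives

$$Q_L^{\rm top}=\mathcal N\Big[D+O\Big(\frac{|p|^2(1+y_1+y_2)+y_1y_2}{M}\Big)\Big].\tag{24}$$

For real $p$ and $\rho$, the three hyperbolic expressions in (5) are strictly positive, since $\Gamma\ge|x|$. For bounded real $p$, their real parts stay positive when $\rho$ is slightly complex. So (24) is a relative error $O(1/M)$.

The remainder $Q_L-Q_L^{\rm top}$ is even in $k$ and vanishes when $k=\tau_1\tau_2=0$. It is therefore $O\big((k^2+\tau_1\tau_2)\theta^Le^{Lf(0,0)}\big)$. By (21) and (24), it is exponentially small relative to $Q_L^{\rm top}$ for real $|k|\le\delta$.

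We also see that $Q_L/\mathcal N\to D$ locally uniformly in complex $p$ at fixed scaling variables. By Lemma 1 and Hurwitz's theorem, all zeros of $D$ are imaginary, as claimed.

**Sums and integrals.** Let $\mathcal P_+$ and $\mathcal P_-$ be the odd and the even multiples of $\pi$, and define

$$\Delta_\pm[\phi]=\int\kappa_\pm(p)\,\phi''''(p)\,dp,\qquad\kappa_\pm(p)=\frac1{2\pi}\sum_{j\ne0}\frac{(\mp1)^je^{ijp}}{j^4}.$$

For compactly supported $\phi$, Poisson summation gives $\Delta_\pm[\phi]=\sum_{\mathcal P_\pm}\phi-\int\phi\,dp/2\pi$. The same holds for $2\pi M$-periodic $\phi$, with everything taken over one period.

The Fourier transform of $\ln(p^2+E^2)$ at $j\ne0$ is $-2\pi e^{-E|j|}/|j|$. Hence $\Delta_\pm[\ln(p^2+E^2)]=2\ln(1\pm e^{-E})$. The function $D$ has order $1/2$ in $p^2$, so it is a constant times the product over its zeros. The fourth derivatives of the logarithms of the factors have summable norms $O(E_j^{-3})$. Therefore

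$$2\Phi_\pm=\Delta_\pm[\ln D]+\int\ln R\,\frac{dp}{2\pi}.\tag{25}$$

This form is analytic in $\rho$.

Let $\chi(k)$ be a smooth cutoff, equal to $1$ for $|k|\le\delta/2$ and to $0$ for $|k|\ge\delta$. Put

$$\mathcal L=\chi\ln Q_L^{\rm top}+(1-\chi)(L\ln\Lambda+\ln A).$$

For integer $L$, this differs from $\ln Q_L$ by an exponentially small amount. To the same accuracy, (12) and (20) give $\ln Z^\pm+LMf_{\rm b}+Mf_{\rm s}=\hat\Phi_\pm$, where

$$2\hat\Phi_\pm=\Delta_\pm[\mathcal L]+\int\chi\ln\frac{Q_L^{\rm top}}{A\Lambda^L}\,\frac{dp}{2\pi}.$$

The estimates (22)–(24) give at once

$$\int\chi\ln\frac{Q_L^{\rm top}}{A\Lambda^L}\,dp=\int\ln R\,dp+O(M^{-1}).\tag{26}$$

For the first term, let $\eta=\ln(Q_L^{\rm top}/\mathcal ND)$ and write

$$\mathcal L-\ln\mathcal N=\chi\ln D+\chi\eta+(1-\chi)(L\ln\Lambda+\ln A-\ln\mathcal N).$$

The constant $\ln\mathcal N$ does not contribute to $\Delta_\pm$. We take the three terms on the right in turn.

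1. In the sector, $\ln D$ is $O(|p|)$ up to a constant $O(\ln M)$. Cauchy's estimate shows that the fourth derivative of $(1-\chi)\ln D$ is $O(|p|^{-3})$, and it vanishes for $|p|<\delta M/2$. So $\Delta_\pm[\chi\ln D]=\Delta_\pm[\ln D]+O(M^{-2})$.

2. By (22)–(24), $\eta=O(M\epsilon^2)$ on $S$ and on $[-p_0,p_0]$. Split $\chi\eta$ with a fixed smooth cutoff between $p_0$ and $2p_0$. The inner part is $O(1/M)$ on a bounded interval, so its sum and integral are $O(1/M)$. The outer part has fourth derivative $O(M^{-1}p^{-2})$. Thus $\Delta_\pm[\chi\eta]=O(1/M)$.

3. The last term and its $k$-derivatives are $O(M)$. Its fourth $p$-derivative is $O(M^{-3})$ on an interval of length $2\pi M$, so it contributes $O(M^{-2})$.

Comparison with (25) yields

$$\hat\Phi_\pm=\Phi_\pm+O(M^{-1}).\tag{27}$$

**Potential and force.** The functions $D/[(1+y_1)(1+y_2)]$ form a compact family, including $y_i=\infty$, and each of them has zeros. So the smallest level $E_{\min}$ is bounded above, and

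$$e^{\Phi_--\Phi_+}=\prod_j\tanh(E_j/2)\le1-c.$$

There is thus no cancellation in (7) for $\varsigma=-1$, and (27) proves (8).

Next, $\Gamma''''$ is the integral of $\partial_p^4\ln(p^2+x^2+q^2)$ over $dq/2\pi$. Differentiating (25) therefore gives

$$\partial_\rho\Phi_\pm=\frac1{2\pi}\int_{-\infty}^\infty\ln\Big(1\pm e^{-\sqrt{x^2+q^2}}\Big)dq+\frac12\sum_{p\in\mathcal P_\pm}(\partial_\rho\ln D-\Gamma),\tag{28}$$

where $x=0$ follows by continuity. This expression is uniformly bounded in the complex neighbourhood of $\rho$. Estimate (27) also holds in that neighbourhood, so it may be differentiated. One layer changes $\rho$ by $v/M$, and (9) follows. The case $\tau_1\tau_2=0$ follows by continuity in the fields. This completes the proof of Theorem 1. ∎

**Special cases.** For $y_1=y_2=0$ we have $e^{\Phi_-}=0$, and (28) gives

$$-\partial_\rho\Theta=\frac1{2\pi}\int_{-\infty}^\infty\ln\Big(1+e^{-\sqrt{x^2+q^2}}\Big)dq-\sum_{p\in\mathcal P_+}\frac{\Gamma}{1+\frac{\Gamma+x}{\Gamma-x}e^{2\rho\Gamma}}.$$

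This is the open-cylinder force of [4], now valid on every $G$.

For the triangular lattice with walls along bond 1, let $S_j=\sinh2K_j$. Then

$$\tfrac14P=\prod_j\cosh2K_j+S_1S_2S_3-S_1\cos k-S_2\cos q-S_3\cos(k+q).$$

Equation (3) gives $v=1/(S_2+S_3)$ at criticality, and

$$x\simeq M\,\frac{1-S_1S_2-S_2S_3-S_3S_1}{\cosh2K_1}.$$

The resulting open-strip amplitude $-\pi(S_2+S_3)/48$ agrees with [12].

Thin films are covered as well. For $M\to\infty$ at fixed $L$, equations (12) and (13) give

$$\frac FM\to-\frac1{4\pi}\int_{-\pi}^\pi\ln Q_L\,dk+\frac{1-\varsigma}2\min_j\nu_j.$$

The proof of (26) does not require an integer $M$, so we may use it with $M$ replaced by $vL$. With $x=\mu vLt$, $y_i=c_ivL\tau_i$ and $\rho=1$, this and Hurwitz's theorem give

$$vL\Big[\lim_{M\to\infty}\frac FM-Lf_{\rm b}-f_{\rm s}\Big]\longrightarrow-\frac1{4\pi}\int_{-\infty}^\infty\ln R\,dp+\frac{1-\varsigma}2E_{\min}.$$

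The square-lattice film functions [2,3] therefore hold for all periodic planar ferromagnets. Within this class, this establishes the universality that Kastening [12] conjectured for open and fixed boundaries.

At $x=0$ and $y_i\in\{0,\infty\}$, the non-zero levels are $(j-\frac12)\pi/\rho$ for $y_1=y_2$ and $j\pi/\rho$ otherwise. For the boundary conditions $(oo)$, $(++)$, $(+-)$ and $(o+)$, equation (7) gives

$$e^{-\Theta}=\chi_0+\chi_{1/2},\quad\chi_0,\quad\chi_{1/2},\quad\chi_{1/16},$$

respectively. Here $\chi_h$ are the $c=\frac12$ Virasoro characters with nome $e^{-\pi/\rho}$, as predicted in [8].

## 6. Scaling functions on the cylinder with general walls

A general wall has no determinant representation. We instead enclose it between two periodic walls that have the same scaling function.

Take all fields non-negative and regard them as couplings to two additional spins $s_1,s_2$. Then $2Z^+$ is the partition function of a ferromagnet, and $Z^-/Z^+=\langle s_1s_2\rangle$. It suffices to treat finite fields, since the bounds will not depend on their size.

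For Boltzmann weights, write $a\preceq a'$ if $a'$ equals $a$ times a polynomial in the spins with non-negative coefficients. Missing spins are added as free spins. Adding ferromagnetic couplings, or tying two spins together, moves a weight up in this order.

Let $a\preceq a'$ and $b\preceq b'$ describe the two ends of the system, with $a$ and $b$ ferromagnetic. Griffiths' second inequality [23] gives

$$Z^+(a',b')\,Z^+(a,b)\ge Z^+(a',b)\,Z^+(a,b'),\qquad\langle s_1s_2\rangle_{a',b'}\ge\langle s_1s_2\rangle_{a,b}.\tag{29}$$

**Lemma 3.** *For each $r$ there are periodic walls $a_0,a_1$ such that $a_0\preceq a\preceq a_1$ for every ordinary wall $a$, where $a_0$ and $a_1$ carry no field. The same holds for every normal wall, with a fixed positive field on $a_0$ and an infinite field on $a_1$.*

*Proof.* Let $\zeta_1,\dots,\zeta_n$ be products of spins, and let $t_j\in[0,1)$. If $0\le t_0\le\prod_jt_j$, then

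$$1+t_0\prod_j\zeta_j\ \preceq\ \prod_j(1+t_j\zeta_j).\tag{30}$$

Indeed, the ratio is a positive multiple of $(1-t_0\prod_j\zeta_j)\prod_j(1+t_j\zeta_j)$. Its coefficient for a subset $I$ is $\prod_{j\in I}t_j-t_0\prod_{j\notin I}t_j\ge0$.

For $a_1$, take a chain with one spin per period, and attach to each spin the consecutive cut bonds of its period. This wall is planar. Tie every spin of $a$ to the chain spin of its period. Each coupling of $a$ then becomes a product of boundedly many bond variables of $a_1$, and each such bond is needed by boundedly many couplings.

Split each bond of $a_1$ into that many equal parts. By (30), a sufficiently large fixed bond strength dominates all couplings of $a$. For a normal wall we also tie the chain to $s_1$, which turns all fields into constants.

For $a_0$, take the empty wall. In the normal case, choose one cut bond per period and put a small field on its endpoint in the first layer. The prescribed paths join these sites to $s_1$, and each coupling lies on boundedly many of them. Splitting the couplings and applying (30) gives $a_0\preceq a$ for a sufficiently small fixed field. ∎

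*Proof of Theorem 2.* Fix $L_0=\lfloor\rho_0M/2v\rfloor$, and let $b$ denote everything beyond the first $L_0$ layers. Then $b_0\preceq b\preceq b_\infty$, where $b_0$ is the empty wall without field and $b_\infty$ ties all spins beyond the cut to $s_2$. Both $b_0$ and $b_\infty$ are periodic walls. Define

$$g(a,b)=\ln Z^+(a,b)-\ln Z^+(a_0,b).$$

Three applications of (29) give

$$0\le g(a,b)-g(a,b_0)\le g(a_1,b)-g(a_1,b_0)\le g(a_1,b_\infty)-g(a_1,b_0).$$

The last expression involves four cylinders with periodic walls and $L_0$ layers, so (27) applies. The bulk terms cancel. The surface terms cancel because $f_{\rm s}$ is additive over the walls. The terms $\Phi_+$ cancel because $a_0$ and $a_1$ both have $y_1=0$, or both have $y_1=\infty$. What remains is $O(1/M)$. Thus

$$\ln Z^+(a,b)=\ln Z^+(a_0,b)+g(a,b_0)+O(M^{-1}),$$

where $g(a,b_0)$ depends neither on $L$ nor on the second wall.

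Replace the second wall in the same way and apply (27) once more. This yields

$$-\ln Z^+=LMf_{\rm b}+F_1+F_2-\Phi_++O(M^{-1}).$$

If one wall is ordinary, then $Z^-=0$ and we are done. If both are normal, (29) places $\langle s_1s_2\rangle$ between its values for the two lower and the two upper periodic walls. Both values equal $e^{\Phi_--\Phi_+}+O(1/M)$, which stays away from $1$. Inserting this into $Z=\frac12Z^+(1+\varsigma\langle s_1s_2\rangle)$ proves (10). ∎

The terms $F_i$ drop out of the force. For a displacement by $\ell$ layers, (10) gives

$$\frac Mv\Big[\frac{F(L)-F(L+\ell)}{\ell}+Mf_{\rm b}\Big]=-\partial_\rho\Theta_\varsigma+O\Big(\frac1\ell+\frac\ell M\Big).$$

The force therefore converges for $1\ll\ell\ll M$. For disordered walls this holds for every realization, without averaging.

## 7. Conclusion

We have shown that one function describes the near-critical Casimir potential and force on the cylinder for all periodic planar Ising ferromagnets. The lattice enters through the two numbers $v$ and $\mu$, and each periodic wall through one number $c_i$. General ferromagnetic walls give the open or fixed scaling functions, even when they destroy exact solvability.

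Three restrictions remain. The bulk must be planar and ferromagnetic, and the fields on each wall must have one sign. The crossover at finite $y_i$ is proved only for periodic planar walls. For general walls, the force is obtained for displacements by many layers rather than by a single one.
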